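\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Mel}{\mathcal{M}}

\begin{document}

\title[Sectional-hyperbolic attractors]{Parameter-shifted shadowing property for sectional-hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a sectional-hyperbolic attracting set has the parameter-shifted shadowing property exactly when none of its singularities is two-sided, and we find the admissible directions of the shift and the critical H\"older exponent. The property holds for all geometric Lorenz flows and for the classical Lorenz attractor.
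\end{abstract}

\maketitle

\section{Introduction}

Which attractors containing an equilibrium can be computed faithfully for all time, if one may detune the equation slightly?
Some detuning is needed, since by Komuro \cite{Ko} geometric Lorenz flows lack the shadowing property apart from exceptional cases.
We therefore ask that the pseudo-orbits of a suitable nearby system be shadowed by actual orbits of the given one.
This is the \emph{parameter-shifted shadowing property} (PSSP).

Shifting a parameter in order to shadow goes back to Coven--Kan--Yorke \cite{CKY} and Nusse--Yorke \cite{NY}, who worked with interval maps.
Kiriki and Soma \cite{KS} carried the idea over to the geometric Lorenz model of \cite{ABS,GW}.
They proved PSSP when the return map $L(x,y)=(\alpha(x),\beta(x,y))$ satisfies the additional conditions
\begin{equation}\label{extra}
|\partial_x\beta|,\,|\partial_y\beta|<\tfrac{3}{4\sqrt2},\qquad 0.8<\alpha^2(1)<\alpha(1)<1,\qquad \alpha'<2\ \text{ on }(0.8,1].
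\end{equation}
The later work known to us is on the negative side.
Arbieto--Reis--Ribeiro \cite{ARR} excluded several variants of shadowing for Lorenz flows.
Wen--Wen \cite{WW} and Arbieto--L\'opez--S\'anchez \cite{ALS} extended Komuro's result to the singular-hyperbolic and sectional-hyperbolic setting of \cite{MPP,MM}.
These papers keep the vector field fixed.

We begin by removing \eqref{extra}.\medskip

\noindent{\bf Theorem A}
{\it Every Lorenz map $L$ in the sense of \cite{KS} has PSSP for the shift $L_\mu(x,y)=L(x,y)-(\mu x,0)$. Every geometric Lorenz flow controlled by $L$ has PSSP.}\medskip

One may then expect PSSP for all sectional-hyperbolic attractors.
This is false, but there is only one obstruction.
A singularity is \emph{two-sided} if orbits of the attractor converge to it from both directions of its weak stable line.
Our main theorem is the following.\medskip

\noindent{\bf Theorem B}
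{\it A sectional-hyperbolic attracting set of a $C^1$ vector field, in any dimension, has PSSP if and only if it has no two-sided singularity.}\medskip

No symmetry, linearization, smooth foliation or transitivity is assumed.
Barros, Bonatti and Pacifico \cite{BBP}, whose term `two-sided' we use, constructed a $C^1$-open set of vector fields on $\R^3$ with two-sided Lorenz attractors.
So PSSP can fail robustly.
When it holds, we can say which shifts work and how well.\medskip

\noindent{\bf Theorem C}
{\it Suppose that there is no two-sided singularity.
Pseudo-orbits of $X+\mu Z$ with errors a small multiple of $\mu$ are shadowed by orbits of $X$ if and only if an explicit integral $\Mel_Z$ is positive along the unstable manifolds of the singularities.
The shadowing distance is then $O(\mu^{\theta'})$ for every $\theta'<\theta$, where $\theta>1/2$ is determined by the eigenvalues at the singularities.
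No small shift gives an exponent larger than $\theta$.}\medskip

The precise statements are in the next section.
With Tucker's theorem \cite{T} they apply to the classical Lorenz equations, where $\theta=0.8160\ldots$ and $Z$ can be taken polynomial; see \S\ref{S6}.

The tools are classical: the fixed point proof of the shadowing lemma (see \cite{Pi}), Shil'nikov's boundary value problem \cite{Sh}, and Melnikov's integral in its adjoint form (see \cite{Pa}).
The integral $\Mel_Z$ is an analogue of the transversality sum for piecewise expanding interval maps (see \cite{BS}).

\section{Preliminaries}

Let $\Sigma=[-1,1]^2$, $\Gamma=\{0\}\times[-1,1]$ and $\Sigma_\pm=\Sigma\cap\{\pm x>0\}$.
A \emph{Lorenz map} $L=(\alpha,\beta):\Sigma\setminus\Gamma\to\Sigma$ of \cite{KS} has the following properties.
The function $\alpha=\alpha(x)$ is odd and $C^1$ off $0$, with
\[
\alpha(0+)=-1,\qquad \alpha(1)<1,\qquad \alpha'(0+)=\infty,\qquad \alpha'>\sqrt2 .
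\]
The function $\beta$ is a uniform contraction in $y$.
The images $L(\Sigma_\pm)$ are disjoint cusps, and $L|\Sigma_\pm$ extends continuously to $\Gamma$, sending it to the vertex of the cusp.
A \emph{$\delta$-pseudo-orbit} of $L_\mu$ is a sequence in $\Sigma$ with $|\mathbf{x}_{n+1}-L_\mu(\mathbf{x}_n)|\le\delta$, where either extension may be used if $\mathbf{x}_n\in\Gamma$.
Theorem A reads in detail as follows.

\begin{theorem}[PSSP for all Lorenz maps and flows]\label{ThA}
Let $L$ be a Lorenz map and $\varepsilon>0$. For all sufficiently small $\mu>0$ and $\delta=\mu/100$, the following hold.
\begin{enumerate}[\rm (i)]
\item For each infinite $\delta$-pseudo-orbit $\{\mathbf{x}_n\}$ of $L_\mu$ there is an $L$-orbit $\{\mathbf{z}_n\}$ avoiding $\Gamma$ with $|\mathbf{z}_n-\mathbf{x}_n|\le\varepsilon$ for all $n$.
\item For each $\delta$-pseudo-orbit $\{\mathbf{x}_n\}_{n=0}^m$ of $L_\mu$ with $\mathbf{x}_m\in\Gamma$ there is an $L$-orbit $\{\mathbf{z}_n\}_{n=0}^m$ with $\mathbf{z}_m\in\Gamma$ and $|\mathbf{z}_n-\mathbf{x}_n|\le\varepsilon$ for all $n$.
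\end{enumerate}
Every geometric Lorenz flow controlled by $L$ has PSSP as defined in \cite[\S2]{KS}.
\end{theorem}

Now let $X$ be a $C^1$ vector field on a Riemannian manifold $M$, with flow $\phi_t$.
Let $\Lambda$ be an \emph{attracting set}, that is, the maximal invariant set in a compact neighborhood which $\phi_t$ maps into its interior for $t>0$.
Only this neighborhood matters, so we treat all vector fields as complete.
Closeness of vector fields means $C^1$-closeness.

We assume that $\Lambda$ is \emph{sectional-hyperbolic}.
This means that its singularities are hyperbolic and that there is a continuous invariant dominated splitting $T_\Lambda M=E^s\oplus E^{cu}$, with $\dim E^s\ge1$ and $\dim E^{cu}\ge2$, such that for some $C,\lambda>0$ and all $t\ge0$,
\begin{equation}\label{sect}
\|D\phi_t|E^s\|\le Ce^{-\lambda t},\qquad \|\wedge^2D\phi_{-t}|E^{cu}\|\le Ce^{-\lambda t}.
\end{equation}
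A vector with bounded backward iterates has no $E^s$-component.
Hence $X\in E^{cu}$ on $\Lambda$.
Likewise, the unstable manifold $W^u(\sigma)$ of a singularity $\sigma\in\Lambda$, which is contained in $\Lambda$, is tangent to $E^{cu}$.

Call $\sigma$ \emph{active} if $\Lambda\cap W^s(\sigma)\ne\{\sigma\}$.
Along a regular orbit in $\Lambda\cap W^s(\sigma)$, the vector $X/|X|$ accumulates only on $E^{cu}_\sigma\cap T_\sigma W^s(\sigma)$.
By \eqref{sect} this space is a line, and its eigenvalue $-\lambda^c$ satisfies $0<\lambda^c<\lambda^u$, where $\lambda^u$ is the least positive real part of an eigenvalue of $DX(\sigma)$.
So each such orbit arrives at $\sigma$ along one half of this line.
We call $\sigma$ \emph{two-sided} if both halves occur, and \emph{one-sided} otherwise.
Set
\[
\theta_\sigma=\frac{\lambda^u}{\lambda^u+\lambda^c}\in\Big(\frac12,1\Big),\qquad \theta=\min_{\sigma\text{ active}}\theta_\sigma ,
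\]
with $\theta=1$ if no singularity is active.

\begin{definition}
A map $\xi:[0,\infty)\to M$ is a \emph{$\delta$-pseudo-orbit} of a vector field $Y$ if $d(\xi(t+s),\phi^Y_s(\xi(t)))\le\delta$ for $t\ge0$ and $0\le s\le1$.
Two curves are \emph{$\varepsilon$-close} if they are at uniform distance at most $\varepsilon$ after their time intervals are identified by some increasing homeomorphism.
We write
\[
\Sh(Y',Y;U,\delta,\varepsilon)
\]
for the statement that each $\delta$-pseudo-orbit of $Y'$ starting in $U$ is $\varepsilon$-close to a forward orbit of $Y$.
\end{definition}

Up to constant factors in $\delta$ and $\varepsilon$, one may use instead the $(\delta,\tau)$-chains of \cite{KS} with $\tau$ fixed, or only continuous pseudo-orbits.
As in \cite{KS}, the speed of the time change is not restricted.

\begin{definition}\label{defPSSP}
The set $\Lambda$ has \emph{PSSP} if there is a $C^1$-continuous family $\{X_\mu\}_{\mu\ge0}$ with $X_0=X$ and the following property.
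For each $\varepsilon>0$ there is a neighborhood $U$ of $\Lambda$ such that, for arbitrarily small $\mu$, $\Sh(X_\mu,X;U,\delta,\varepsilon)$ holds with some $\delta>0$.
\end{definition}

Let $\sigma$ be one-sided.
Along $W^u(\sigma)$ we have the invariant field of hyperplanes $E^s\oplus TW^u(\sigma)$.
Coorient it so that, at $\sigma$, the orbits of $\Lambda$ arrive from the positive side.
For $q\in W^u(\sigma)\setminus\{\sigma\}$, take a covector $\psi_0$ at $q$ defining this cooriented hyperplane, and let $\psi_t=\psi_0\circ D\phi_{-t}$, a covector at $\phi_t(q)$.
For a $C^1$ vector field $Z$, put
\[
\Mel_Z(q)=\int_{-\infty}^{\infty}\psi_t\big(Z(\phi_t(q))\big)\,dt .
\]
The integral converges by Lemma \ref{decay}, and its sign depends only on the orbit of $q$.

\begin{definition}
The field $Z$ is \emph{inward} if $\Mel_Z>0$ on $W^u(\sigma)\setminus\{\sigma\}$ for every one-sided singularity $\sigma$.
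\end{definition}

The next two theorems together give Theorems B and C.

\begin{theorem}[PSSP for sectional-hyperbolic flows]\label{ThPos}
Suppose that $\Lambda$ has no two-sided singularity.
The inward fields form a non-empty $C^0$-open convex cone.
If $Z$ is inward, then $\Lambda$ has PSSP with $X_\mu=X+\mu Z$.
Moreover, for $0<\theta'<\theta$ there is $c>0$ with the following property.
Each compact set $K\subset\Lambda$ without singularities admits a neighborhood $U$ and a constant $C$ such that
\[
\Sh(Y+\mu Z,\,Y;\,U,\,c\mu,\,C\mu^{\theta'})
\]
holds whenever $Y$ is close enough to $X$ and $\mu>0$ is small enough.
\end{theorem}

\begin{theorem}[Obstructions]\label{ThNeg}
Let $\sigma$ be active and $p\in\Lambda\cap W^s(\sigma)\setminus\{\sigma\}$.
There is $\varepsilon_0>0$ such that the following hold.
\begin{enumerate}[\rm (i)]
\item If $\sigma$ is two-sided and $U$ is a neighborhood of $\Lambda$, then $\Sh(Y',Y;U,\delta,\varepsilon_0)$ fails for all $Y,Y'$ close enough to $X$ and all $\delta>0$.
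\item Suppose that $\sigma$ is one-sided and $\Mel_Z(q)\le0$ for some $q\in W^u(\sigma)\setminus\{\sigma\}$.
If $U$ is a neighborhood of $p$ and $c>0$, then $\Sh(X+\mu Z,X;U,c\mu,\varepsilon_0)$ fails for all small $\mu>0$.
\item If $U$ is a neighborhood of $p$ and $\theta'>\theta_\sigma$, there is $c>0$ such that, for $Y,Y'$ close enough to $X$ and $0<\delta<1$, $\Sh(Y',Y;U,\delta,\varepsilon)$ implies $\varepsilon\ge c\delta^{\theta'}$.
\end{enumerate}
\end{theorem}

\begin{remark}
With $Y=X-\mu Z$, Theorem \ref{ThPos} says that pseudo-orbits of $X$ itself are shadowed by orbits of $X-\mu Z$.
This is the direction considered in \cite{CKY,NY}, and by Theorem \ref{ThNeg}\,(i) it has the same obstruction.
With $Z=0$, Theorem \ref{ThNeg}\,(ii) shows that a shift is needed, in agreement with \cite{Ko,WW}.
\end{remark}

\section{PSSP for arbitrary Lorenz maps}

\begin{proof}[Proof of Theorem \ref{ThA}]
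Extend the inverse of $\alpha|(0,1]$ to a function $\iota_+$ on $\R$ which vanishes on $(-\infty,-1]$ and is continuous with slope $1/\sqrt2$ on $[\alpha(1),\infty)$.
Put $\iota_-(u)=-\iota_+(-u)$.
Both functions are non-decreasing and $1/\sqrt2$-Lipschitz.

Let $\mathbf{x}_n=(x_n,y_n)$ be the pseudo-orbit and let $s_n\in\{+,-\}$ be the branch used at time $n$. Then
\[
x_{n+1}=\alpha(x_n)-\mu x_n+\mu e_n,\qquad |e_n|\le0.01,\qquad x_n=\iota_{s_n}(\alpha(x_n)).
\]
In case (i), let $\{z_n\}$ be the bounded solution of $z_n=\iota_{s_n}(z_{n+1})$ given by the contraction principle.
In case (ii), solve the same recursion from $z_m=0$.
The numbers $D_n=(z_n-x_n)/\mu$ satisfy
\begin{equation}\label{rec}
D_n=\vartheta_n(D_{n+1}-x_n+e_n),\qquad 0\le\vartheta_n\le1/\sqrt2 .
\end{equation}
Hence $|D_n|\le1.01(\sqrt2+1)<2.44$.

We claim that $|z_n|<1$ for all $n$.
If not, we may suppose by symmetry that $z_n\ge1$, so that $x_n\ge1-3\mu>0.99$.
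For small $\mu$, the points $x_{n+1}$ and $x_{n+2}$ are as close as we wish to
\[
c_1=\alpha(1)>\sqrt2-1\quad\text{and}\quad c_2=\alpha(c_1)>1-\sqrt2 .
\]
If $c_2\ge0$, then $x_{n+2}\ge-0.01$, and \eqref{rec} gives $D_{n+2}\le2.46/\sqrt2<1.74$.
(If $n+2=m$, then $D_{n+2}=0$.)
If $c_2<0$, then $-c_2<c_1$, so $\alpha(c_2)=-\alpha(-c_2)>-c_2>0$ and $x_{n+3}>0$.
Then $D_{n+3}\le2.45/\sqrt2<1.74$, and again $D_{n+2}\le(1.74+0.43)/\sqrt2<1.74$.
In both cases
\[
D_{n+1}\le(1.74-0.41+0.01)/\sqrt2<0.95 .
\]
Thus $z_{n+1}-\alpha(x_n)=\mu(D_{n+1}-x_n+e_n)<0$.
Since $\iota_+$ is strictly increasing near $\alpha(x_n)$, we get $z_n<x_n\le1$, a contradiction.

By the claim, $z_n=\iota_{s_n}(z_{n+1})$ is non-zero, has the sign $s_n$, and satisfies $\alpha(z_n)=z_{n+1}$.
Write $\mathbf{z}_n=L^n(z_0,y_0)=(z_n,y_n')$.
Let $b<1$ be the contraction rate of $\beta$, and $\varpi$ a modulus of continuity of $\beta$ on the closures of $\Sigma_\pm$. Then
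\[
|y'_{n+1}-y_{n+1}|\le b\,|y'_n-y_n|+\varpi(3\mu)+\delta .
\]
So $|\mathbf{z}_n-\mathbf{x}_n|\le3\mu+(\varpi(3\mu)+\delta)/(1-b)\le\varepsilon$ for small $\mu$. This proves (i) and (ii).

For flows we use the implication established in \cite[\S4]{KS}.
It says that if, for every $\varepsilon$, (i) and (ii) hold with arbitrarily small $\mu>0$ and some $\delta>0$, then any geometric Lorenz flow controlled by $L$ has PSSP.
The conditions \eqref{extra} enter that section only through (i) and (ii).
\end{proof}

\section{PSSP for sectional-hyperbolic flows}

Orbits passing a singularity on one side leave it inside a cusp whose edge is the unstable manifold.
We prolong the cusp artificially beyond its edge.
Every pseudo-orbit is then shadowed by a \emph{formal orbit}, which is an actual orbit if it never uses the prolongation.
An inward shift will guarantee this.

Below, $Y$ is a vector field close to $X$.
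The constants $C,c>0$ do not depend on $Y$ or on the orbits considered.

\subsection{Arcs near a singularity}
Let $\sigma$ be active and $A=DX(\sigma)$.
Fix $\nu>0$ much smaller than $\lambda^c$, $\lambda^u-\lambda^c$ and the gaps between the real parts of the eigenvalues of $A$. Put
\[
a^\pm=\lambda^u\pm\nu,\qquad b^\pm=\lambda^c\pm\nu,\qquad \kappa^\pm=\frac{a^\pm b^\pm}{a^\pm+b^\pm},\qquad \theta^\pm=\frac{\kappa^\pm}{b^\mp}.
\]
Both $\theta^+$ and $\theta^-$ tend to $\theta_\sigma$ as $\nu\to0$.

Take smooth coordinates $(x,y,z)$ at $\sigma$, where $x$ is in the unstable space, $y\in E^s_\sigma$, and $z\in\R$ is along the weak stable line.
Write $w=(y,z)$.
Choose an inner product for which the sums of generalized eigenspaces with a common real part are orthogonal, and on each of them $\langle Av,v\rangle/|v|^2$ is within $\nu/2$ of that real part.
We may assume that it is the Riemannian metric in the chart.
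In this subsection $|(x,w)|=\max(|x|,|w|)$, and $V_\sigma$ is the closed unit ball of this norm.

After a dilation of the coordinates, $DX-A$ is as small as we like on $4V_\sigma$.
Also, $E^s$ and $E^{cu}$ are there as close as we like to the $y$-space and the $(x,z)$-space.
When working with $Y$ we translate the coordinates, but not $V_\sigma$, so that its singularity $\sigma_Y$ is the origin.
The local stable and unstable manifolds of $\sigma_Y$ are graphs $x=g^s(w)$ and $w=g^u(x)$ of small slope, which depend $C^1$-continuously on $Y$.
Define the \emph{height}
\[
h(x,y,z)=z-g^u_z(x).
\]

Around each inactive singularity take a small isolating ball $4V_\sigma$.
Let $V$ be the union of all the $V_\sigma$.
For the field $X$, let
\[
S^s=\bigcup_\sigma\Lambda\cap W^s_{\rm loc}(\sigma)\cap\partial V_\sigma,\qquad S^u=\bigcup_\sigma W^u_{\rm loc}(\sigma)\cap\partial V_\sigma ,
\]
with $\sigma$ running over the active singularities.
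Let $D_\pm$ be small closed balls about $(0,\pm1)$ in the $w$-space, with radius depending only on $A$.
Since $X\in E^{cu}$ on $\Lambda$, a large enough dilation puts the $w$-coordinates of $S^s$ in the interior of $D_+\cup D_-$.
If $\sigma$ is one-sided, we orient $z$ so that only $D_+$ occurs.

Let $\Delta$ be the difference of two $Y$-orbits in the chart, or a solution of the variational equation along one.
Then $\dot\Delta=(A+R(t))\Delta$ with $R$ small.
The cone $|\Delta_x|\ge|\Delta_w|$ is forward invariant.
Inside it $|\Delta_x|$ grows at rate at least $a^-$, and outside it $|\Delta_w|$ decays at rate at least $b^-$.
Therefore
\begin{equation}\label{dich}
|\Delta(t)|\le\max\big(e^{-b^-t}|\Delta_w(0)|,\ e^{-a^-(T-t)}|\Delta_x(T)|\big)\qquad(0\le t\le T).
\end{equation}
Similarly, the cone $\mathcal{C}=\{|\Delta_y|^2\le|\Delta_x|^2+\Delta_z^2\}$ is forward invariant, and in it $(|\Delta_x|^2+\Delta_z^2)^{1/2}$ decays at rate at most $b^+$.

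For $|w|,|x|\le3$ and $T>0$ there is a unique orbit $u$ on $[0,T]$ in the chart with $u_w(0)=w$ and $u_x(T)=x$, and it is $C^1$ in the \emph{data} $(w,x,T)$.
Indeed, extend $Y-A$ to the whole space with small derivative.
By \eqref{dich}, the map $u_x(0)\mapsto u_x(T)$ is expanding, hence a diffeomorphism, and $|u|\le3$.

If a $\delta$-pseudo-orbit $\xi$ of $Y$ stays in $V_\sigma$ on $[0,T]$, its \emph{associated orbit} $u$ is the one with data $(\xi_w(0),\xi_x(T),T)$.
For $T=\infty$ it is the orbit in $W^s_{\rm loc}$ with $u_w(0)=\xi_w(0)$.
In both cases
\begin{equation}\label{local}
\sup|\xi-u|\le C\delta .
\end{equation}
To see this, call the supremum $m$ and use variation of constants over times at most $1$, forward for $w$ and backward for $x$.
This gives $m\le\gamma_0m+C\delta$ with a constant $\gamma_0<1$.

An orbit with data $(w,x,T)$ is an \emph{upper arc} if $w\in D_+$ and a \emph{lower arc} if $w\in D_-$.
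The sign $\pm$ below refers to these cases.
The \emph{height} of the arc is $H=h(u(T))$.
Let $E^{wu}$ be the part of the unstable space belonging to the real part $\lambda^u$.

\begin{lemma}\label{arcs}
Arcs have the following properties.
\begin{enumerate}[\rm (i)]
\item Both $\pm H$ and $\mp\partial_TH$ lie between $ce^{-b^+T}$ and $Ce^{-b^-T}$.
\item Two arcs of the same sign whose values of $(w,x,H)$ differ by at most $\delta\le1$ are $C\delta^{\theta^-}$-close.
\item We have $\min|u|\le C|H|^{\theta^-}$. If $x$ is near the unit sphere of $E^{wu}$, then also $\min|u|\ge c|H|^{\theta^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variational solution $v=\partial_Tu$ has $v_w(0)=0$ and $v_x(T)=-Y_x(u(T))$. So
\begin{equation}\label{v0}
|\partial_Tu(0)|\le Ce^{-a^-T}.
\end{equation}
The variational solution $J=v+Y(u)$ satisfies $J(T)=\frac{d}{dT}u(T)$ and $J_x(T)=0$.
Moreover $J_w(0)=Y_w(u(0))$ is close to $(0,\mp\lambda^c)$.
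Hence $J\in\mathcal{C}$ and $|J_x|<|J_w|$ on $[0,T]$, so $J_z$ never vanishes.
The two rate estimates give the bounds on $\partial_TH=J_z(T)$.
Comparing $u$ with an orbit in $W^u_{\rm loc}$ by \eqref{dich}, we see that $u(T)\to(x,g^u(x))$ as $T\to\infty$.
Integration from $T$ to $\infty$ gives the bounds on $H$.

(ii) By \eqref{dich}, changing $(w,x)$ by $\delta$ with $T$ fixed moves the arc and its height by $O(\delta)$.
So we may assume that the arcs $u,u'$ have data $(w,x,T)$ and $(w,x,T+s)$, with $s>0$.
Put $m=\min(1,s)$. By (i), $me^{-b^+T}\le C\delta$.
Applying \eqref{dich} to $Y(u')$, we find that $u'([t,t+s])$ has length at most $Cm(e^{-b^-t}+e^{-a^-(T-t)})$ for $0\le t\le T$.
The cases $t=T$ and $t=0$, with \eqref{dich} again, give
\[
|u(t)-u'(t)|\le Cme^{-a^-(T-t)},\qquad |u(t)-u'(t+s)|\le Cme^{-b^-t}.
\]
Let $t^*=a^-T/(a^-+b^-)$.
Match $u(t)$ with $u'(t)$ before $t^*$ and with $u'(t+s)$ after $t^*$, running through $u'([t^*,t^*+s])$ in a very short time.
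The distance is at most $Cme^{-\kappa^-T}\le C(me^{-b^+T})^{\theta^-}\le C\delta^{\theta^-}$.

(iii) By \eqref{dich} with $\Delta=u$, we have $|u(t^*)|\le Ce^{-\kappa^-T}$.
Since $u(0)\in\mathcal{C}$, we have $|u(t)|\ge ce^{-b^+t}$.
Write $x=(x',x'')$ with $x'\in E^{wu}$.
The cone $|x''|^2\le|x'|^2+|w|^2$ is backward invariant, and in it $(|x'|^2+|w|^2)^{1/2}$ grows at rate at most $a^+$.
Under the extra assumption it contains $u(T)$, so $|u(t)|\ge ce^{-a^+(T-t)}$.
Thus $\min|u|\ge ce^{-\kappa^+T}$. Now apply (i).
\end{proof}

By (i), we may use the height in place of $T$.
For $0<\pm h<1/2$, write $\Xi(w,x,h)=u_x(0)$ and $\Upsilon(w,x,h)=u_y(T)$ for the arc of height $h$.

Let $p\in S^s$ and $q\in S^u$ belong to $\sigma$, and let $\pm$ be the side of $p$.
There is a unique vector of the form $(0,\ell_q,1)$ in $E^{cu}_q$.
We prolong $\Xi$ and $\Upsilon$ continuously to $\pm h\le0$ by
\[
\Xi=g^s(w),\qquad \Upsilon=g^u_y(x)+\ell_qh .
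\]
For $P$ near $p$ and $Q$ near $q$, put
\begin{align*}
F(P,Q)&=\big(x_P-\Xi(w_P,x_Q,h(Q)),\ y_Q-\Upsilon(w_P,x_Q,h(Q))\big),\\
\Phi(Q)&=y_Q-g^u_y(x_Q)-\ell_qh(Q).
\end{align*}
Thus \emph{an arc runs from $P$ to $Q$ if and only if $F(P,Q)=0$ and $\pm h(Q)>0$.}

For $Y=X$, let $f_p$ be the derivative of $x-g^s(w)$ at $p$, and $f_q$ the derivative of $\Phi$ at $q$.
These maps are onto, and
\begin{equation}\label{ker}
\ker f_p=T_pW^s(\sigma)=E^s_p\oplus\R X(p),\qquad \ker f_q=E^{cu}_q .
\end{equation}

\begin{lemma}\label{flat}
For each $\eta>0$ there is $r_1>0$ such that the following hold for all such $p,q$ and all $Y$ close enough to $X$.
\begin{enumerate}[\rm (i)]
\item The maps $F-f_p\times f_q$ and $\Phi-f_q$ are $\eta$-Lipschitz on $B(p,r_1)\times B(q,r_1)$ and $B(q,r_1)$ respectively.
\item If $Q\in B(q,r_1)$ is the end point of an arc of either sign, or if $F(P,Q)=0$ for some $P$, then $|\Phi(Q)|\le\eta|h(Q)|$.
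\end{enumerate}
\end{lemma}

\begin{proof}
Consider arcs with $Y\to X$, $w\to w_0\in D_\pm$, $x\to x_q$ and $T\to\infty$. We show that
\begin{equation}\label{limit}
D\Xi\to(Dg^s(w_0),0,0),\qquad D\Upsilon\to(0,Dg^u_y(x_q),\ell_q).
\end{equation}
First keep $T$ as a variable.
By \eqref{dich}, $|\partial_wu(t)|\le e^{-b^-t}$ and $|\partial_xu(t)|\le e^{-a^-(T-t)}$.
Hence $\partial_wu(T)\to0$ and $\partial_xu(0)\to0$.
Any limit of $\partial_wu(0)$ has bounded forward iterates, so it is tangent to $W^s$.
Likewise any limit of $\partial_xu(T)$ is tangent to $W^u$.
Therefore
\[
\partial_wu_x(0)\to Dg^s(w_0),\qquad \partial_xu_w(T)\to Dg^u(x_q),\qquad \partial_{(w,x)}H\to0 .
\]
By \eqref{v0} and Lemma \ref{arcs}\,(i), $|\partial_h\Xi|\le Ce^{-(a^--b^+)T}\to0$.
Next, $(0,\partial_h\Upsilon,1)=J(T)/J_z(T)$.
All backward iterates of a limit of this vector lie in $\mathcal{C}$.
By domination the limit lies in $E^{cu}_q$, so $\partial_h\Upsilon\to\ell_q$.
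The chain rule now gives \eqref{limit}, and the convergence is uniform by compactness.

The prolongations satisfy \eqref{limit} by definition.
This proves (i), and integration in $h$ proves (ii).
\end{proof}

\subsection{Formal orbits}
For a regular point $p\in\Lambda$, let $N^u_p=E^{cu}_p\cap X(p)^\perp$ and $N_p=E^s_p\oplus N^u_p$.
For $\zeta=(\zeta^s,\zeta^u)\in N_p$, let $\|\zeta\|$ be the larger of
\[
\int_0^\infty e^{\lambda t/2}|D\phi_t\zeta^s|\,dt\quad\text{and}\quad\int_0^\infty e^{\lambda t/2}|D\phi_{-t}\zeta^u\wedge X(\phi_{-t}(p))|\,dt .
\]
By \eqref{sect} this is a continuous family of norms.
Consider the map $N_p\to N_{\phi_t(p)}$ given by $D\phi_t$ followed by projection along $X$.
For $t>0$ it contracts $E^s$ and expands $N^u$ by a factor of at least $e^{\lambda t/2}$.

Fix $\tau>0$ so small that regular orbit segments near $\Lambda$ of duration at most $4\tau$ are embedded and cannot reach $S^s$ from $S^u$ or from outside $2V$.
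Put $\gamma=e^{-\lambda\tau/4}$.
We now choose, in this order and each sufficiently small: a number $\eta$, which gives $r_1$ by Lemma \ref{flat}; a radius $\rho$; a radius $r$; and finally a number $\delta_0$, a neighborhood $U_0$ of $\Lambda$ and a neighborhood $\mathcal{U}$ of $X$.

Let $\xi$ be a continuous $\delta$-pseudo-orbit of $Y\in\mathcal{U}$ with $\delta\le\delta_0$ and $\xi(0)\in U_0\setminus2V$.
Since $\Lambda$ is attracting, $\xi$ stays as close to $\Lambda$ as we wish.
A \emph{passage} is a maximal time interval, finite or infinite, on which $\xi$ lies in $V$ and during which it comes within $\rho$ of a singularity.
Passages are long when $\rho$ is small.
A limit of starting points of longer and longer passages lies in $\partial V$ and has its forward orbit in $V$, and similarly for end points with time reversed.
So we may assume that passages occur only at active singularities, and that they start and end as close to $S^s$ and $S^u$ as we wish.

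Divide the remaining time into \emph{regular pieces} of lengths in $[\tau,2\tau]$.
Let $0=t_0<t_1<\cdots$ be the ends of all passages and regular pieces.
Let $p_i$ be a point nearest to $\xi(t_i)$, taken in $S^s$ if a passage starts at $t_i$, in $S^u$ if a passage ends there, and in $\Lambda$ otherwise.
In the exponential chart at $p_i$, the points
\[
P_i=\xi(t_i)+\zeta_i,\qquad \zeta_i\in N_{p_i},\quad\|\zeta_i\|\le r,
\]
form a cross section for $Y$.

\begin{definition}\label{formal}
Such a sequence $\{P_i\}$ is \emph{linked} on $[t_i,t_{i+1}]$ in the following cases.
For a regular piece, $P_{i+1}$ is the image of $P_i$ under the Poincar\'e map of $Y$ along the piece.
For a finite passage, $F(P_i,P_{i+1})=0$, where $F$ is formed with $(p,q)=(p_i,p_{i+1})$.
For an infinite passage, $P_i\in W^s_{\rm loc}(\sigma_Y)$.
A sequence which is linked on every interval and has $\zeta_0^s=0$ is a \emph{formal $Y$-orbit} along $\xi$.
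\end{definition}

\begin{proposition}\label{fixed}
Being linked on $[t_i,t_{i+1}]$ is equivalent to an equation
\begin{equation}\label{cross}
(\zeta_i^u,\zeta_{i+1}^s)=G_i(\zeta_i,\zeta_{i+1}),
\end{equation}
or $\zeta^u_i=G_i(\zeta_i)$ for an infinite passage, where $G_i$ is $\gamma$-Lipschitz for the maximum norms and $\|G_i(0)\|\le C\delta$.
There is a unique formal orbit, and it satisfies $\sup\|\zeta_i\|\le C\delta$.
If $h(P_{i+1})$ has the sign of the side of $p_i$ for each finite passage $[t_i,t_{i+1}]$, then $\xi$ is $C\delta^{\theta^-}$-close to the $Y$-orbit of $P_0$.
\end{proposition}

Here $\theta^-$ is its least value over the active singularities, or $1$ if there are none.

\begin{proof}
Consider a regular piece.
The point $p_{i+1}$ is close to $\phi_{t_{i+1}-t_i}(p_i)$.
So the derivative of the Poincar\'e map $\Pi=(\Pi^s,\Pi^u)$ is uniformly close to a block diagonal map $\operatorname{diag}(A_i,B_i^{-1})$ with $\|A_i\|,\|B_i\|\le e^{-\lambda\tau/3}$.
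For pieces adjacent to a passage, the closeness required does not depend on $\rho$, and we obtain it by taking $\rho$ small.
For the other pieces we obtain it from the later choices, since they stay away from the singularities.
Also $\Pi(0)=O(\delta)$. We may thus take
\[
G_i=\big(\zeta^u_i+B_i(\zeta^u_{i+1}-\Pi^u(\zeta_i)),\ \Pi^s(\zeta_i)\big).
\]

For a finite passage, \eqref{ker} shows that $f_p\times f_q$ vanishes on $E^s_p\times N^u_q$ and restricts to an isomorphism $I$ on $N^u_p\times E^s_q$. Take
\[
G_i=(\zeta_i^u,\zeta^s_{i+1})-I^{-1}F(P_i,P_{i+1}).
\]
By Lemma \ref{flat}, $G_i$ is $C_0\eta$-Lipschitz, where $C_0$ depends only on the compact set $S^s\cup S^u$.
We require $C_0\eta\le\gamma$.
Since $F$ vanishes at the ends of the associated orbit, \eqref{local} gives $G_i(0)=O(\delta)$.
For an infinite passage, use $x-g^s(w)$ in place of $F$.

The equations \eqref{cross}, together with $\zeta_0^s=0$, express every component of the sequence $\{\zeta_i\}$ exactly once.
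They define a $\gamma$-contraction of the ball $\sup\|\zeta_i\|\le r$, whose fixed point has norm $O(\delta)$.

Under the sign condition, consecutive points $P_i$ are joined by $Y$-orbits.
These are $C\delta$-close to $\xi$ on regular pieces and, by \eqref{dich} and \eqref{local}, on an infinite passage.
On finite passages they are $C\delta^{\theta^-}$-close by \eqref{local} and Lemma \ref{arcs}\,(ii).
\end{proof}

\subsection{Heights of formal orbits}
For $q\in S^u$ belonging to a one-sided singularity, normalize $\psi_0$ so that $\psi_0=dh$ on $E^{cu}_q$.
We abbreviate $\psi_t(Z(\phi_t(q)))$ to $\psi_t(Z)$.

\begin{lemma}\label{decay}
We have $|\psi_t|\le Ce^{-c|t|}$, uniformly in $q$.
The inward fields form a non-empty $C^0$-open convex cone.
\end{lemma}

\begin{proof}
For $t<0$ the estimate holds because $\psi_t$ annihilates $TW^u$, and the flow contracts the normal bundle of $W^u_{\rm loc}$ exponentially.
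Let $t>0$. Then $\psi_t$ vanishes on $E^s$.
For $v\in E^{cu}$, the relation $\psi_0(X(q))=0$ and \eqref{sect} give
\[
|\psi_t(v)|\le C|D\phi_{-t}v\wedge X(q)|\le Ce^{-\lambda t}|v| .
\]
So $\Mel_Z$ is continuous in $q$ and linear in $Z$, with $|\Mel_Z|\le C\sup_\Lambda|Z|$.
As $S^u$ is compact, it remains to find one inward field.

Let $\chi_1\ge0$ be smooth and supported in $[1/3,2/3]$, with $\chi_1(1/2)>0$.
In the box of each one-sided singularity put $Z=\chi_1(|x|)\chi_2\,\partial_z$.
Here $0\le\chi_2\le1$ is smooth, equals $1$ on $W^u_{\rm loc}$, and is supported in a thin neighborhood of it.
Put $Z=0$ elsewhere.
For $t\le0$ the kernel of $\psi_t$ is close to $\{z=0\}$, so $\psi_t(\partial_z)>0$.
Thus $\int_{-\infty}^0\psi_t(Z)\,dt\ge c_0>0$, with $c_0$ independent of $q$ and $\chi_2$.
For any $T$, the compact set $\phi_{[0,T]}(S^u)$ misses the sets $W^u_{\rm loc}\cap\{|x|\le2/3\}$.
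Hence it misses the support of $Z$ if that support is thin enough.
Then $|\int_0^\infty\psi_t(Z)\,dt|\le Ce^{-cT}$, which is less than $c_0$ for large $T$.
\end{proof}

\begin{proposition}\label{height}
Let $Y_n\to X$ and $\mu_n\to0+$.
Let $\xi_n$ be a continuous $o(\mu_n)$-pseudo-orbit of $Y_n+\mu_nZ$, with $\xi_n(0)\notin2V$ and $d(\xi_n(0),\Lambda)\to0$.
Suppose that $\xi_n$ has a finite passage at a one-sided singularity, whose length tends to $\infty$ and whose end point tends to $q\in S^u$.
Let $H_n>0$ be the height of the associated $Y_n$-orbit.
Let $Q_n$ be the point of the formal $Y_n$-orbit at the end of this passage. Then
\[
h(Q_n)=H_n+\mu_n\Mel_Z(q)+o(\mu_n).
\]
\end{proposition}

\begin{proof}
The curve $\xi_n$ is an $O(\mu_n)$-pseudo-orbit of $Y_n$.
So the formal orbit and all associated orbits are within $O(\mu_n)$ of it.
Shift time and indices so that the passage ends at $t_0=0$; then $P_0=Q_n$, and $\xi_n(t)\to\phi_t(q)$ locally uniformly on $\R$.
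We may pass to subsequences freely.

Let $\omega_n$ be a $Y_n$-orbit with $\omega_n-\xi_n=O(\mu_n)$ on a bounded interval $[s,s']$.
Variation of constants gives
\begin{equation}\label{voc}
\psi_s\big(\omega_n(s)-\xi_n(s)\big)=\psi_{s'}\big(\omega_n(s')-\xi_n(s')\big)+\mu_n\int_s^{s'}\psi_t(Z)\,dt+o(\mu_n).
\end{equation}
The differences are taken in charts, whose choice affects only the error term.
Apply this on $[s,0]$ to the associated orbit $u_n$, and let $n\to\infty$ and then $s\to-\infty$.
By Lemma \ref{decay},
\begin{equation}\label{past}
\psi_0\big(\xi_n(0)-u_n(0)\big)=\mu_n\int_{-\infty}^0\psi_t(Z)\,dt+o(\mu_n).
\end{equation}
We claim that also
\begin{equation}\label{future}
\psi_0\big(Q_n-\xi_n(0)\big)=\mu_n\int_0^\infty\psi_t(Z)\,dt+o(\mu_n).
\end{equation}

Assume that each $t_i$ converges in $[0,\infty]$, and consider an $i$ for which the limit is finite.
The passages inside $[0,t_i]$ have bounded lengths.
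By Lemma \ref{arcs}\,(i), their heights and the $T$-derivatives of their heights are bounded away from $0$.
Hence, for large $n$, the points $P_0,\dots,P_i$ lie on one $Y_n$-orbit, which reaches $P_i$ at time $t_i+O(\mu_n)$.
Since $\psi_t(X)=0$, \eqref{voc} yields
\begin{equation}\label{step}
\psi_0(\zeta_0)=\psi_{t_i}(\zeta_i)+\mu_n\int_0^{t_i}\psi_t(Z)\,dt+o(\mu_n).
\end{equation}

\emph{Case 1: every $t_i$ has a finite limit.}
Let $i\to\infty$ in \eqref{step}. Lemma \ref{decay} gives \eqref{future}.

\emph{Case 2: $t_i$ has a finite limit and $t_{i+1}$ does not.}
Then $[t_i,t_{i+1}]$ is a passage whose length is infinite or tends to $\infty$.
So the distances from its ends to $p_i$ and $p_{i+1}$ tend to $0$.
Let $u'_n$ be its associated orbit.
If the passage is finite, both $(P_i,P_{i+1})$ and the pair of ends of $u_n'$ are zeros of $F$, and they differ by $O(\mu_n)$.
Lemma \ref{flat}\,(i), used with arbitrarily small $\eta$, gives
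\[
f_{p_i}\big(P_i-u_n'(t_i)\big)=o(\mu_n).
\]
The same holds for an infinite passage, as both points then lie in $W^s_{\rm loc}$.
By \eqref{ker}, and since $\psi_t$ annihilates $E^s\oplus\R X$, we may replace $\zeta_i$ in \eqref{step} by $u_n'(t_i)-\xi_n(t_i)$.
Now apply \eqref{voc} to $u_n'$ on $[t_i,s']$ and let $s'\to\infty$. This proves \eqref{future}.

Adding \eqref{past} and \eqref{future}, we get $\psi_0(Q_n-u_n(0))=\mu_n\Mel_Z(q)+o(\mu_n)$.
Finally, apply Lemma \ref{flat}\,(i) in the same way to the passage ending at time $0$.
It gives $f_q(Q_n-u_n(0))=o(\mu_n)$.
So $Q_n-u_n(0)$ is within $o(\mu_n)$ of $E^{cu}_q$, where $\psi_0=dh$.
Thus $h(Q_n)-H_n=\psi_0(Q_n-u_n(0))+o(\mu_n)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThPos}}
The first assertion is in Lemma \ref{decay}.
Let $Z$ be inward, and take $\nu$ so small that $\theta^-\ge\theta'$.
Consider continuous $c\mu$-pseudo-orbits of $Y+\mu Z$ starting in $U_0\setminus2V$.
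All their passages are on the upper side.

We claim that, if $c,\mu,U_0,\mathcal{U}$ are small enough, the formal $Y$-orbit has positive height at the end of every finite passage.
Otherwise there are sequences $Y_n,\mu_n,\xi_n$ as in the first two sentences of Proposition \ref{height}, and passages with $h(Q_n)\le0$.
Then $H_n=O(\mu_n)$, so the lengths of these passages tend to $\infty$.
Along a subsequence their end points converge to some $q\in S^u$.
Since $H_n>0$ and $\Mel_Z(q)>0$, Proposition \ref{height} gives $h(Q_n)>0$ for large $n$, a contradiction.
By Proposition \ref{fixed}, these pseudo-orbits are therefore $C\mu^{\theta'}$-close to orbits of $Y$.

Next let $K$ be given.
The only full orbits in $3V$ are singularities.
So there is $T$ such that each point of $K$ is moved outside $3V$ by some $\phi_t$ with $|t|\le T$.
Given a pseudo-orbit starting near $K$, either delete an initial piece or prefix an orbit segment of $Y+\mu Z$, of duration at most $T$, so that it starts in $U_0\setminus2V$.
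Shadow the result, and then extend or restrict the shadowing orbit.
By Gronwall's inequality this changes only $C$.

Finally we verify Definition \ref{defPSSP}.
Given a small $\varepsilon>0$, let $B$ be the union of the open $\varepsilon/4$-balls about the singularities.
Let $U'$ be the neighborhood just obtained for $K=\Lambda\setminus B$.
Choose a neighborhood $U$ of $\Lambda$ such that, for small $\mu$, the $c\mu$-pseudo-orbits of $X+\mu Z$ starting in $U$ stay in $U'\cup B$.
A continuous one which never leaves $B$ is shadowed by a singularity.
Any other is shadowed, from the first time it is outside $B$, with error $C\mu^{\theta'}<\varepsilon/4$.
Its earlier part has diameter at most $\varepsilon/2$, and we match it with a very short segment preceding the shadowing orbit.
\qed

\section{Obstructions to PSSP}

All three parts of Theorem \ref{ThNeg} come from one fact: the future of an orbit nearly determines the height at which it left a singularity.

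\begin{lemma}\label{compare}
There is $\varepsilon_1>0$ with the following property.
Let $\{P_i\}$ be the formal $Y$-orbit along $\xi$, and let a finite passage at $\sigma$ end at $t_j$.
Let $\omega$ be a $Y$-orbit such that $\omega|[s,t]$ is an arc at $\sigma$, of either sign, and $\omega|[t,\infty)$ is $\varepsilon_1$-close to $\xi|[t_j,\infty)$.
Then, after a small change of $t$,
\[
\tfrac12\le h(P_j)/h(\omega(t))\le2 .
\]
\end{lemma}

\begin{proof}
For $i\ge j$, the orbit $\omega$ crosses the $i$th section at a point $P_i'=\xi(t_i)+\zeta_i'$ near the time matched with $t_i$.
Change $t$ so that $\omega(t)=P_j'$.
Along a regular piece $\omega$ stays in a thin flow box, and along a passage it stays in $2V$.
Hence $\{P_i'\}_{i\ge j}$ is linked on every interval.

Let $m=\sup_{i\ge j}\|\zeta_i'-\zeta_i\|$.
By \eqref{cross}, every component of these differences other than $(\zeta_j'-\zeta_j)^s$ has norm at most $\gamma m$.
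So $m=\|(\zeta_j'-\zeta_j)^s\|$.
With $q=p_j$, \eqref{ker} now gives $|P_j'-P_j|\le C_1|f_q(P_j'-P_j)|$, where $C_1$ does not depend on $\eta$.
By Lemma \ref{flat},
\[
|f_q(P_j'-P_j)|\le\eta|P_j'-P_j|+\eta\big(|h(P_j')|+|h(P_j)|\big).
\]
If $\eta$ was chosen small enough, it follows that
\[
|h(P_j')-h(P_j)|\le\tfrac13\big(|h(P_j')|+|h(P_j)|\big).
\]
Since $h(P_j')\ne0$, this is the assertion.
\end{proof}

Note that if $\xi$ is an actual $Y$-orbit, then $P_i=\xi(t_i)$.

\begin{proof}[Proof of Theorem \ref{ThNeg}]
Take the boxes so small that $p\notin3V$.
Let $p^*\in S^s$ be the point where the orbit of $p$ enters $V$ for the last time.
Each curve below begins near $p^*$ as an actual orbit of a field close to $X$, and we prolong it backward to start in $U$.
Once it has been shadowed, we discard the part before it enters $3V$ on its way to $p^*$.
The curve and its shadow then start in $U_0\setminus2V$.
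We take $\varepsilon_0$ much smaller than $\varepsilon_1$, $\rho$ and the size of $U_0$.

(i) Make this preparation for one point on each side of $\sigma$.
We obtain two $Y'$-orbits in $W^s(\sigma_{Y'})$, which arrive from above and from below.
Follow each until it is very close to $\sigma_{Y'}$, and then jump to one and the same regular orbit in $W^u(\sigma_{Y'})$.
This gives two $\delta$-pseudo-orbits with a common tail.

Suppose that they are $\varepsilon_0$-close to $Y$-orbits $\omega_+$ and $\omega_-$.
Then $\omega_+$ makes a finite passage at $\sigma$ along an upper arc, and $\omega_-$ runs along a lower arc.
Afterwards they are $2\varepsilon_0$-close.
The heights of the arcs have opposite signs by Lemma \ref{arcs}\,(i).
This contradicts Lemma \ref{compare} with $\xi=\omega_+$ and $\omega=\omega_-$.

(ii) We may assume $q\in S^u$.
Subtracting a small multiple of an inward field from $Z$, we get $Z'$ with $\Mel_{Z'}(q)<0$ such that orbits of $X+\mu Z'$ are $c\mu$-pseudo-orbits of $X+\mu Z$.
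Let $\xi$ be the orbit of $X+\mu Z'$ which contains the arc with data $(w_{p^*},x_q,1/\mu)$.
The associated $X$-orbit of this passage has height $o(\mu)$.
By Proposition \ref{height}, the formal $X$-orbit has negative height at the end of the passage for all small $\mu$.
An $X$-orbit $\varepsilon_0$-close to $\xi$ would run along an upper arc there, and so have positive height.
This contradicts Lemma \ref{compare}.

(iii) Choose $\nu$ so that $(\theta^+)^2/\theta^-\le\theta'$ at $\sigma$.
We may assume that $\varepsilon$ and $\delta$ are small.
A $Y$-orbit which shadows a $Y'$-orbit converging to $\sigma_{Y'}$ eventually stays in $V_\sigma$, so it converges to $\sigma_Y$.
Hence $d(\sigma_Y,\sigma_{Y'})\le\varepsilon$.

Fix a unit vector $x_0\in E^{wu}$.
Let $\xi'$ be the $Y'$-orbit containing the arc with $w=w_{p^*}$, $x=x_0$ and $|H|=c\delta$.
By Lemma \ref{arcs}\,(iii), this arc stays at distance at least $c\delta^{\theta^+}$ from $\sigma_{Y'}$.
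By Lemma \ref{flat}\,(ii), it ends within $C|H|$ of $(x_0,g^u(x_0))$.
Let $\xi''$ follow $W^s(\sigma_{Y'})$ almost to $\sigma_{Y'}$, jump to $W^u(\sigma_{Y'})$, follow it to $(x_0,g^u(x_0))$, and then jump onto $\xi'$.
For small $c$ this is a $\delta$-pseudo-orbit of $Y'$.

Let $\omega'$ and $\omega''$ be $Y$-orbits $\varepsilon$-close to $\xi'$ and $\xi''$.
They contain arcs at $\sigma$ whose end points have $x$-coordinate near $x_0$, and afterwards they are close to each other.
The arc of $\omega''$ passes within $3\varepsilon$ of $\sigma_Y$.
By Lemma \ref{arcs}\,(iii), its height is $O(\varepsilon^{1/\theta^+})$.
By Lemma \ref{compare}, so is the height of the arc of $\omega'$.
By Lemma \ref{arcs}\,(iii) again, this arc passes within $C\varepsilon^{\theta^-/\theta^+}$ of $\sigma_Y$.
Therefore
\[
c\delta^{\theta^+}\le C\varepsilon^{\theta^-/\theta^+}+2\varepsilon ,
\]
which gives $\varepsilon\ge c\delta^{\theta'}$.
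\end{proof}

\section{PSSP for the Lorenz equations}\label{S6}

Let $X$ be the vector field
\[
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z .
\]
By Tucker \cite{T} and Morales--Pacifico--Pujals \cite{MPP}, it has a transitive sectional-hyperbolic attracting set $\Lambda\ne\{\mathbf{0}\}$ whose only singularity is the origin; see also \cite{AM}.

\begin{corollary}
The classical Lorenz attractor has PSSP.
There is a polynomial vector field $Z$ such that each compact set $K\subset\Lambda\setminus\{\mathbf{0}\}$ admits a neighborhood $U$ and a constant $C$ for which
\[
\Sh(X+\delta Z,X;U,\delta,C\delta^{0.816})\quad\text{and}\quad\Sh(X,X-\delta Z;U,\delta,C\delta^{0.816})
\]
hold for all small $\delta>0$.
With the exponent $0.817$, neither statement holds for any $Z$ when $K$ meets $W^s(\mathbf{0})$.
\end{corollary}

\begin{proof}
The origin is active by transitivity.
Its eigenvalues are $(-11\pm\sqrt{1201})/2$ and $-8/3$, and the weak stable line is the $z$-axis.
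Hence $\theta=0.81602\ldots$.
The function $E=z-x^2/20$ satisfies
\[
\dot E=-\tfrac83E+\tfrac{13}{15}x^2 .
\]
So $e^{8t/3}E$ is non-decreasing along orbits.
On a bounded orbit it tends to $0$ as $t\to-\infty$.
Thus $z\ge x^2/20\ge0$ on $\Lambda$, and the origin is one-sided.
By the Weierstrass theorem, the open cone of inward fields contains a polynomial field.
Apply Theorem \ref{ThPos} to it, and divide it by $c$ to obtain $Z$.
The last assertion follows from Theorem \ref{ThNeg}\,(iii).
\end{proof}

\begin{remark}
Two points are not settled here.
We do not decide whether the exponent $\theta$ itself is attained.
Nor do we prove that changing the coefficient $28$ is an admissible shift.
That change corresponds to $Z=(0,x,0)$.
By symmetry, $\Mel_Z$ has the same sign on the two separatrices of the origin.
So one of $\pm Z$ is inward if and only if a single exponentially convergent integral is non-zero, and we have not evaluated it.
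\end{remark}

\begin{thebibliography}{99}

\bibitem{ABS} V. S. Afraimovich, V. V. Bykov and L. P. Shil'nikov, \emph{The origin and structure of the Lorenz attractor}, Dokl. Akad. Nauk SSSR \textbf{234} (1977), 336--339.

\bibitem{AM} V. Ara\'ujo and I. Melbourne, \emph{Existence and smoothness of the stable foliation for sectional hyperbolic attractors}, Bull. London Math. Soc. \textbf{49} (2017), 351--367.

\bibitem{ALS} A. Arbieto, A. M. L\'opez and Y. S\'anchez, \emph{Shadowing for codimension one sectional-Anosov flows}, arXiv:2006.14369.

\bibitem{ARR} A. Arbieto, J. E. Reis and R. Ribeiro, \emph{On various types of shadowing for geometric Lorenz flows}, arXiv:1306.2061.

\bibitem{BS} V. Baladi and D. Smania, \emph{Linear response formula for piecewise expanding unimodal maps}, Nonlinearity \textbf{21} (2008), 677--711.

\bibitem{BBP} D. Barros, C. Bonatti and M. J. Pacifico, \emph{Upper, down, two-sided Lorenz attractor, collisions, merging, and switching}, Ergodic Theory Dynam. Systems (2024); arXiv:2101.07391.

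\bibitem{CKY} E. M. Coven, I. Kan and J. A. Yorke, \emph{Pseudo-orbit shadowing in the family of tent maps}, Trans. Amer. Math. Soc. \textbf{308} (1988), 227--241.

\bibitem{GW} J. Guckenheimer and R. F. Williams, \emph{Structural stability of Lorenz attractors}, Publ. Math. IH\'ES \textbf{50} (1979), 59--72.

\bibitem{KS} S. Kiriki and T. Soma, \emph{Parameter-shifted shadowing property for geometric Lorenz attractors}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1325--1339; arXiv:math/0312161.

\bibitem{Ko} M. Komuro, \emph{Lorenz attractors do not have the pseudo-orbit tracing property}, J. Math. Soc. Japan \textbf{37} (1985), 489--514.

\bibitem{MM} R. Metzger and C. Morales, \emph{Sectional-hyperbolic systems}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1587--1597.

\bibitem{MPP} C. A. Morales, M. J. Pacifico and E. R. Pujals, \emph{Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers}, Ann. of Math. \textbf{160} (2004), 375--432.

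\bibitem{NY} H. E. Nusse and J. A. Yorke, \emph{Is every approximate trajectory of some process near an exact trajectory of a nearby process?}, Comm. Math. Phys. \textbf{114} (1988), 363--379.

\bibitem{Pa} K. J. Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations \textbf{55} (1984), 225--256.

\bibitem{Pi} S. Yu. Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706, Springer, 1999.

\bibitem{Sh} L. P. Shil'nikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. \textbf{3} (1967), 353--371.

\bibitem{T} W. Tucker, \emph{A rigorous ODE solver and Smale's 14th problem}, Found. Comput. Math. \textbf{2} (2002), 53--117.

\bibitem{WW} X. Wen and L. Wen, \emph{No-shadowing for singular hyperbolic sets with a singularity}, arXiv:2003.05165.

\end{thebibliography}

\end{document}
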